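\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\let\le\leqslant
\let\ge\geqslant

\title[Curvature and maximum degree of planar graphs]{Lin--Lu--Yau curvature and\\ the maximum degree of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lin--Lu--Yau curvature is an analogue of Ricci curvature for the edges of a graph. Lu and Wang showed that positively curved planar graphs of minimum degree at least $3$ have maximum degree at most $17$, and conjectured that the optimal bound is $16$.

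We prove this conjecture. More generally, for every $n\ge 16$ we find the best possible lower bound on the curvature of a planar graph of minimum degree at least $3$ with a vertex of degree $n$. This gives the exact maximum degree under every non-positive lower bound on the curvature, which Bai, Liu and Peng had obtained for bounds very close to $-1/3$. For instance, under non-negative curvature the degree $18$ can occur and is the largest possible, while the degree $17$ cannot occur.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on Ricci curvature limits how fast a Riemannian manifold can spread out. Ollivier \cite{Oll} carried this idea over to metric spaces equipped with a random walk, by comparing the distance between two points with the cost of transporting one step of the walk from the first point onto one step of the walk from the second. Lin, Lu and Yau \cite{LLY} derived from it a curvature $\kappa(x,y)$ for the edges $xy$ of a graph. We write $\kappa(G)$ for its infimum over the edges of $G$, and say that $G$ is \emph{positively curved} if every edge has positive curvature.

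For planar graphs, the effect of positive curvature was first studied for the combinatorial curvature, which depends on the embedding. In that setting, DeVos and Mohar \cite{DM} proved a finiteness conjecture of Higuchi. Lu and Wang obtained the corresponding statement for the Lin--Lu--Yau curvature, as a consequence of the following degree bound.

\begin{theorem}[\cite{LW}]\label{thm:LW}
If $G$ is a positively curved planar graph of minimum degree at least $3$, then $\Delta(G)\le 17$.
\end{theorem}

They gave an example with maximum degree $16$, and conjectured that $17$ can be replaced by $16$. Some assumption on the minimum degree is needed, since all the graphs $K_{2,n}$ are planar and positively curved. Our first result confirms the conjecture.

\begin{theorem}\label{thm:16}
If $G$ is a positively curved planar graph of minimum degree at least $3$, then $\Delta(G)\le 16$.
\end{theorem}

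It is natural to ask what happens under weaker assumptions on the curvature. For $0<\eta\le 1$, let $F(\eta)$ be the supremum of $\Delta(G)$ over the finite planar graphs $G$ of minimum degree at least $3$ with $\kappa(G)\ge(\eta-1)/3$. Bai, Liu and Peng \cite{BLP} recently proved that $F(\eta)<330/\eta$, whereas the assumption $\kappa(G)>-1/3$ does not bound the degree. They also found the exact value close to this threshold.

\begin{theorem}[\cite{BLP}]\label{thm:BLP}
If $0<\eta\le 1/800$, then $F(\eta)=\lfloor 15/\eta\rfloor$.
\end{theorem}

Theorem \ref{thm:BLP} concerns degrees at least $12000$. Our main result covers all degrees from $16$ on, and contains Theorems \ref{thm:LW}, \ref{thm:16} and \ref{thm:BLP}. For $n\ge 16$, define
\[
\kappa_n=
\begin{cases}
\frac{11}{n}-\frac23 & \text{if } n\in\{16,17\},\\[1mm]
\frac{12}{n}-\frac23 & \text{if } n\in\{18,20\},\\[1mm]
\frac{5}{n}-\frac13 & \text{if } n=19 \text{ or } n\ge 21.
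\end{cases}
\]
The values of $\kappa_{16},\ldots,\kappa_{21}$ are $\frac1{48}$, $-\frac1{51}$, $0$, $-\frac4{57}$, $-\frac1{15}$ and $-\frac2{21}$.

\begin{theorem}\label{thm:main}
Let $n\ge 16$.
\begin{enumerate}
\item Let $x$ be a vertex of degree $n$ in a planar graph. If all neighbours of $x$ have degree at least $3$, then one of them, say $y$, satisfies $\kappa(x,y)\le\kappa_n$.
\item There is a finite planar graph $G_n$ of minimum degree $3$ and maximum degree $n$ with $\kappa(G_n)=\kappa_n$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:16} follows, since $\kappa_n\le 0$ for all $n\ge 17$. The sequence $(\kappa_n)$ is not monotone: a planar graph of minimum degree at least $3$ and non-negative curvature may have a vertex of degree $18$, but never has one of degree $17$.

By Theorem \ref{thm:main}, $F(\eta)$ is the largest $n$ such that $\kappa_n\ge(\eta-1)/3$. This determines the function $F$ completely.

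\begin{corollary}\label{cor:F}
We have
\[
F(\eta)=
\begin{cases}
\lfloor 15/\eta\rfloor & \text{if } 0<\eta\le 3/4,\\
20 & \text{if } 3/4<\eta\le 4/5,\\
18 & \text{if } 4/5<\eta\le 1.
\end{cases}
\]
In particular, the largest constant that can replace $1/800$ in Theorem \ref{thm:BLP} is $3/4$.
\end{corollary}

The same proof solves the problem for minimum degree $4$. There the threshold $-1/3$ moves to $-1/2$, and no exceptional degrees appear.

\begin{theorem}\label{thm:four}
Let $n\ge 16$. If $G$ is a planar graph of minimum degree at least $4$ with a vertex of degree $n$, then $\kappa(G)\le\frac8n-\frac12$, and this bound is attained for every such $n$. The largest possible degree in a positively curved planar graph of minimum degree at least $4$ is $15$.
\end{theorem}

\subsection*{Relation to earlier work}
We use the Lipschitz test functions of Lu and Wang \cite{LW}, keeping track of the value of the curvature as in \cite{BLP}. The idea of studying the \emph{caps} cut out of the cyclically ordered neighbourhood of a vertex also comes from \cite{LW}. Our contribution is to complete this neighbourhood to a dissection of a polygon, in which the small caps can be classified and obey a rigid gluing rule. In the critical range $16\le n\le 19$, this rule lets the caps close up only when $n=18$.

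Among the extremal graphs, $G_{16}$ is the example of \cite{LW} with one more edge, and for $n=19$ and $n\ge 21$ we use the books and unions of two books of \cite{BLP}. No computer search is involved. We do not address the maximum order of positively curved planar graphs of minimum degree at least $3$, which remains unknown.

\subsection*{Organization of the paper}
Section \ref{sec:prel} fixes the notation for graphs and dissections. Section \ref{sec:LLY} recalls the curvature and the test functions. Section \ref{sec:rich} contains the combinatorial core of the proof, from which the upper bounds are deduced in Section \ref{sec:upper}. The extremal graphs are described in Section \ref{sec:examples}.

\section{Graph-theoretic preliminaries}\label{sec:prel}

\subsection{Basic graph notation}
Graphs are simple and locally finite, and they are connected whenever their curvature is considered. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$, and $d(v)$ for its degree. For a set $S$ of vertices, $N(S)$ is the union of the sets $N(v)$ with $v\in S$; it may meet $S$. Without a subscript, this notation refers to the graph called $G$. The maximum degree of $G$ is $\Delta(G)$.

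\subsection{Dissections and caps}
Let $A$ be a set of $n\ge 3$ points on a circle. A \emph{dissection} of $A$ is a graph $T$ on $A$, drawn with non-crossing straight segments, which contains the $n$ sides of the convex polygon spanned by $A$. By a \emph{face} of $T$ we always mean a bounded face. The faces are the nodes of the \emph{dual tree}, in which two faces are adjacent if they share an edge.

An edge $uv$ of $T$ cuts the disk into two regions, called the \emph{caps} with \emph{base} $uv$ and \emph{ends} $u,v$. The vertices of a cap other than its ends are its \emph{inner vertices}, and their number is its \emph{size}. The \emph{load} of a cap at an end $u$ is the number of its inner vertices adjacent to $u$ in $T$. A cap is \emph{triangulated} if all the faces it contains are triangles. The \emph{caps of a face} $P$ are the caps which are based on a side of $P$ and do not contain $P$.

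\begin{observation}\label{obs:centre}
Every dissection has a face all of whose caps have size at most $(n-2)/2$.
\end{observation}

\begin{proof}
The sizes of the two caps with a given base add up to $n-2$. Orient each edge of the dual tree towards the larger of the two corresponding caps, in either direction in case of a tie, and take a sink.
\end{proof}

For $\alpha,\beta\in\{2,3\}$, a cap with base $uv$ has \emph{type} $(\alpha,\beta)$ if it has the following form (see Figure \ref{fig:caps}). It contains a triangular face $uav$. If $\alpha=2$, there is exactly one vertex $p$ between $u$ and $a$, so that $upa$ is a face. If $\alpha=3$, there are exactly two vertices $p,q$ between $u$ and $a$, in this order, and $upq$ and $uqa$ are faces. The part between $v$ and $a$ is determined by $\beta$ in the same way. Note that $p$, $q$ and $a$ have degrees $2$, $3$ and $4$ in $T$.

\begin{figure}[htb]
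\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--(5,0);
\foreach \i/\j in {0/2,0/3,3/5,0/5}
  \draw (\i,0) to[out=65,in=115] (\j,0);
\foreach \i in {0,...,5} \fill (\i,0) circle (2pt);
\foreach \i/\t in {0/u,1/p,2/q,3/a,5/v}
  \node[below=2pt] at (\i,0) {$\t$};
\begin{scope}[xshift=7.5cm]
\draw (0,0)--(4,0);
\foreach \j in {2,3,4}
  \draw (0,0) to[out=65,in=115] (\j,0);
\foreach \i in {0,...,4} \fill (\i,0) circle (2pt);
\node[below=2pt] at (0,0) {$u$};
\foreach \i in {1,...,4} \node[below=2pt] at (\i,0) {$v_{\i}$};
\end{scope}
\end{tikzpicture}
\caption{A cap of type $(3,2)$, and the fan excluded by Lemma \ref{lem:fan}. The circle is drawn as a horizontal line.}
\label{fig:caps}
\end{figure}

\begin{definition}[Standard caps]
A cap is \emph{standard} if it is triangulated and has size at most $2$, or if it has type $(\alpha,\beta)$ for some $\alpha,\beta\in\{2,3\}$.
\end{definition}

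The following is immediate from the definition.

\begin{observation}\label{obs:loads}
A standard cap of size $0$, $1$ or $2$ has loads $(0,0)$, $(1,1)$ or $(2,1)$ respectively, up to the order of its ends. A cap of type $(\alpha,\beta)$ has loads $(\alpha,\beta)$ and size $\alpha+\beta-1$.
\end{observation}

\section{Lin--Lu--Yau curvature}\label{sec:LLY}

For a vertex $u$ and $t\in[0,1]$, let $\mu_u^t$ be the probability measure with mass $t$ at $u$ and mass $(1-t)/d(u)$ at each neighbour of $u$. The \emph{Lin--Lu--Yau curvature} \cite{LLY} of an edge $uv$ is
\[
\kappa(u,v)=\lim_{t\to 1^-}\frac{1-W_1(\mu_u^t,\mu_v^t)}{1-t},
\]
where $W_1$ is the Wasserstein distance associated with the graph distance.

We only need a dual description of this quantity. For $f\colon V(G)\to\mathbb R$, set
\[
Lf(u)=\frac1{d(u)}\sum_{w\in N(u)}\bigl(f(w)-f(u)\bigr).
\]
The function $f$ is \emph{$1$-Lipschitz} if its values at adjacent vertices differ by at most $1$.

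\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.2]{MW}}]\label{thm:MW}
For every edge $uv$, the curvature $\kappa(u,v)$ is the minimum of $Lf(u)-Lf(v)$ over the $1$-Lipschitz functions $f\colon V(G)\to\mathbb Z$ with $f(u)=0$ and $f(v)=1$.
\end{theorem}

A \emph{test} is a triple $(u,v,S)$, where $uv$ is an edge and $S\subseteq N(v)\setminus\{u\}$. Its \emph{reach}, \emph{score} and \emph{value} are respectively
\[
R=N(u)\cap\bigl(N[v]\cup N(S)\bigr),\qquad
\sigma=|R|+|S\cap N(u)|+1,\qquad
\Phi=\frac{\sigma}{d(u)}-\frac{|S|}{d(v)}.
\]
The first part of the next lemma is the inequality of Lu and Wang \cite{LW} with the curvature term retained; see also \cite[Lemma 2.2]{BLP}. The second part will be used for the examples.

\begin{lemma}\label{lem:test}
Every test $(u,v,S)$ has value at least $\kappa(u,v)$. If $G$ has diameter at most $2$, then $\kappa(G)$ is the minimum value of a test.
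\end{lemma}

\begin{proof}
Let $f_S$ be equal to $1$ on $S\cup\{v\}$, to $0$ on the other vertices of $N(S\cup\{v\})$, and to $-1$ elsewhere. This function is $1$-Lipschitz, and $f_S(u)=0$. The sum of $f_S+1$ over $N(u)$ is $\sigma$, so $Lf_S(u)=\sigma/d(u)-1$. Moreover $Lf_S(v)=|S|/d(v)-1$. Hence $Lf_S(u)-Lf_S(v)=\Phi$, and Theorem \ref{thm:MW} gives the first assertion.

Assume that $G$ has diameter at most $2$, and let $f$ attain the minimum in Theorem \ref{thm:MW} for an edge $uv$. Its values lie either in $\{-1,0,1\}$ or in $\{0,1,2\}$. Replacing $f$ by $1-f$ and exchanging $u$ and $v$ if necessary, we may assume the former. Let $S=\{w\in N(v):f(w)=1\}$. Then $f\ge f_S$, with equality on $N[v]$. It follows that $\kappa(u,v)\ge Lf_S(u)-Lf_S(v)$, which is the value of the test $(u,v,S)$.
\end{proof}

\section{Rich vertices in planar graphs}\label{sec:rich}

Throughout this section, $x$ is a vertex of degree $n\ge 16$ in a planar graph $G$, and $A=N(x)$. For $y\in A$, let $N^*(y)=N(y)\setminus\{x\}$. For $S\subseteq N^*(y)$, we write $R(y,S)$ and $\sigma(y,S)$ for the reach and the score of the test $(x,y,S)$, so that
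\[
R(y,S)=A\cap\bigl(N[y]\cup N(S)\bigr)
\quad\text{and}\quad
\sigma(y,S)=|R(y,S)|+|S\cap A|+1.
\]

\begin{definition}[Rich vertices]\label{def:rich}
Let $\tau\in\{12,13\}$. The vertex $x$ is \emph{$\tau$-rich} if every $y\in A$ has degree at least $3$ and satisfies the following conditions.
\begin{itemize}
\item[(R1)] If $S\subseteq N^*(y)$ misses at most one vertex of $N^*(y)$, then $\sigma(y,S)\ge 6$. Moreover, $\sigma(y,S)\ge 9$ if $|S|\ge 2$, and $\sigma(y,S)\ge 10$ if $|S|\ge 3$.
\item[(R2)] $\sigma(y,N^*(y))\ge\tau$.
\end{itemize}
\end{definition}

All our upper bounds follow from the next statement.

\begin{proposition}\label{prop:rich}
If $x$ is $\tau$-rich, then $\tau=12$ and $n\notin\{16,17,19\}$.
\end{proposition}

Assume from now on that $x$ is $\tau$-rich. We first encode the neighbourhood of $x$ in a dissection $T$ of $A$. We then establish three properties of $T$, one in each of the subsections that follow.

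\medskip
\noindent $\mathcal P_1$: \textbf{Standard caps are hard to glue.} When two standard caps of a face share an end, their loads there are both at most $1$ or both equal to $3$.

\smallskip
\noindent $\mathcal P_2$: \textbf{Triangulated caps are standard.} This holds in every size if $\tau=13$, and up to size $8$ if $\tau=12$.

\smallskip
\noindent $\mathcal P_3$: \textbf{A large face is not surrounded by standard caps}, unless $\tau=12$ and $n\ge 26$.

\medskip
The proposition is then obtained by looking at a central face of $T$.

\subsection{The dissection}
Fix a plane embedding of the finite subgraph formed by the edges with an end in $A$, and place $A$ on a circle in the cyclic order of the edges at $x$. A vertex $z\notin N[x]$ with a neighbour in $A$ is called \emph{outer}, and we set $P_z=N(z)\cap A$. We identify $P_z$ with the convex polygon that it spans, which may be a point or a segment.

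A \emph{block} is either an edge of $G[A]$ or one of the sets $P_z$. Blocks coming from different edges or outer vertices are regarded as different, even if they are equal as sets.

\begin{observation}\label{obs:cross}
If $a,b$ belong to one block and $a',b'$ to another, and these four vertices are distinct, then the segments $ab$ and $a'b'$ do not cross.
\end{observation}

\begin{proof}
The two blocks give disjoint paths of length at most $2$ in $G-x$, from $a$ to $b$ and from $a'$ to $b'$. The first path forms a cycle with $x$. If the segments crossed, then the edges $xa'$ and $xb'$ would leave $x$ on different sides of this cycle, and the second path would have to meet it.
\end{proof}

Let $T_0$ consist of the sides of the polygon spanned by $A$, the edges of $G[A]$, and the sides of all polygons $P_z$ (the segment itself when $|P_z|=2$). By Observation \ref{obs:cross}, $T_0$ is a dissection. If $|P_z|\ge 3$, then $P_z$ is a face of $T_0$. Indeed, an edge of $T_0$ meeting its interior would come from another block, and would have a vertex of $P_z$ strictly on each side.

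Call a face \emph{large} if it is a polygon $P_z$ with $|P_z|\ge 6$. Let $T$ be obtained from $T_0$ by triangulating, in any way, all the faces that are not large. Then $T$ contains $G[A]$, and each face of $T$ is either large or a triangle. If $|P_z|\le 5$, then any two vertices of $P_z$ are at distance at most $2$ in $T$, along the sides of $P_z$.

\subsection{Property $\mathcal P_1$: gluing two standard caps}
We start with the caps of size $1$, whose ends must have large degree.

\begin{lemma}\label{lem:ear}
If $uv$ is the base of a cap of size $1$, then $d_T(u)+d_T(v)\ge\tau-2$. If moreover both faces incident with $uv$ are triangles, then $d_T(u)+d_T(v)\ge\tau-1$.
\end{lemma}

\begin{proof}
Let $y$ be the inner vertex of the cap. Its only face is the triangle $uyv$, so $|P_z|\le 5$ for each outer neighbour $z$ of $y$. Hence every vertex of $R(y,N^*(y))$ is at distance at most $2$ from $y$ in $T$, that is, it lies in $N_T(u)\cup N_T(v)$. As $y$ has at most two neighbours in $A$, condition (R2) gives
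\[
\tau\le d_T(u)+d_T(v)-|N_T(u)\cap N_T(v)|+3.
\]
Each triangular face incident with $uv$ provides a common neighbour of $u$ and $v$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $s$ be a vertex of a face of $T$, and assume that the two caps of this face with end $s$ are standard. Then either both loads at $s$ are at most $1$, or $\tau=12$ and both loads at $s$ are equal to $3$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha'$ be the two loads, so that $d_T(s)=2+\alpha+\alpha'$. Assume that one of them, say $\alpha$, is at least $2$. Let $p$ and $p'$ be the first two inner vertices of the corresponding cap, starting from $s$. By the description of standard caps, $sp'$ is the base of a cap with single inner vertex $p$, and both faces incident with $sp'$ are triangles. Moreover, $d_T(p')\le 4$ if $\alpha=2$, and $d_T(p')=3$ if $\alpha=3$. In both cases $d_T(p')\le 6-\alpha$, so Lemma \ref{lem:ear} yields
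\[
\tau-1\le(2+\alpha+\alpha')+(6-\alpha)=8+\alpha'.
\]
Since $\alpha'\le 3$, we get $\tau=12$ and $\alpha'=3$. The same argument applied to the second cap now gives $\alpha=3$.
\end{proof}

\subsection{Property $\mathcal P_2$: the triangulated caps}
One configuration has to be excluded directly. It is shown in Figure \ref{fig:caps}.

\begin{lemma}\label{lem:fan}
There are no five consecutive vertices $u,v_1,v_2,v_3,v_4$ of $A$, in either direction, such that $uv_1v_2$, $uv_2v_3$ and $uv_3v_4$ are faces of $T$.
\end{lemma}

\begin{proof}
Suppose that such vertices exist, and let $Q=\{u,v_1,v_2,v_3,v_4\}$. Let $S=N^*(v_2)\setminus\{u\}$. Then $S\cap A\subseteq\{v_1,v_3\}$, and all neighbours in $A$ of $v_1,v_2,v_3$ lie in $Q$.

Consider an outer vertex $z\in S$ such that $P_z$ contains a vertex $a\notin Q$. The segment $v_2a$ passes through the interiors of the triangles $uv_2v_3$ and $uv_3v_4$. Thus $P_z$ is the face of $T_0$ containing these two triangles. This face has been triangulated, so it is not large, and therefore $P_z=\{u,v_2,v_3,v_4,a\}$. In particular, $a$ does not depend on $z$. It follows that $|R(v_2,S)|\le 6$, and that $|R(v_2,S)|\le 5$ if $S\subseteq A$. Consequently,
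\[
\sigma(v_2,S)\le 6+\min\{|S|,3\}.
\]
By (R1), this forces $|S|=1$. Since $d(v_2)\ge 3$, the edge $uv_2$ belongs to $G$.

If $S=\{v_1\}$, then $R(v_2,S)\subseteq\{u,v_1,v_2\}$ and $\sigma(v_2,S)\le 5$, contrary to (R1). So $v_1v_2$ is not an edge of $G$, and the set $S'=N^*(v_1)\setminus\{u\}$ consists of outer vertices. By Observation \ref{obs:cross} applied with the block $uv_2$, we have $P_z\subseteq\{u,v_1,v_2\}$ for every $z\in S'$. Hence $\sigma(v_1,S')\le 4$, which again contradicts (R1).
\end{proof}

\begin{lemma}\label{lem:standard}
Let $K$ be a triangulated cap of size $m$. If $\tau=13$ or $m\le 8$, then $K$ is standard.
\end{lemma}

\begin{proof}
We use induction on $m$; there is nothing to prove if $m\le 2$. Let $m\ge 3$, let $uv$ be the base of $K$, and let $uav$ be the face of $K$ incident with it. The caps $K_1,K_2$ of this face with bases $ua$ and $av$ are standard by induction.

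We apply Lemma \ref{lem:glue} at $a$. If both loads at $a$ were $3$, then $\tau=12$, and $K_1,K_2$ would have size at least $4$ by Observation \ref{obs:loads}. This gives $m\ge 9$, contrary to our assumption. So both loads at $a$ are at most $1$, and $K_1,K_2$ have size at most $2$.

If neither has size $0$, then $K$ has type $(\alpha,\beta)$, where $\alpha-1$ and $\beta-1$ are the sizes of $K_1$ and $K_2$. Otherwise, one has size $0$, and the other has size $2$ and load $1$ at $a$. This is the configuration excluded by Lemma \ref{lem:fan}, with $v_3=a$.
\end{proof}

\subsection{Property $\mathcal P_3$: the large faces}

\begin{lemma}\label{lem:large}
If all the caps of some large face, with at most one exception, are standard, then $\tau=12$ and $n\ge 26$.
\end{lemma}

\begin{proof}
Let $P_z$ be such a face. List its vertices in cyclic order as $s_0,\ldots,s_j$, where $j\ge 5$, so that its cap $K_i$ with base $s_{i-1}s_i$ is standard for $1\le i\le j$. Lemma \ref{lem:glue} applies at each of $s_1,\ldots,s_{j-1}$.

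\medskip
\noindent\textbf{Case 1: the loads are equal to $3$ at one of $s_1,\ldots,s_{j-1}$.}

\noindent Then $\tau=12$. A standard cap with load $3$ at one end has load at least $2$ at the other. By Lemma \ref{lem:glue}, the loads are therefore equal to $3$ at all of $s_1,\ldots,s_{j-1}$. Each $K_i$ then has size at least $4$, and $n\ge (j+1)+4j\ge 26$.

\medskip
\noindent\textbf{Case 2: all loads at $s_1,\ldots,s_{j-1}$ are at most $1$.}

\noindent We show that this is impossible. For $2\le i\le j-1$, the cap $K_i$ has size at most $1$, and its ends have degree at most $4$ in $T$. By Lemma \ref{lem:ear}, it has size $0$. Hence $d_T(s_1)\le 3$, and $N_T(s_i)=\{s_{i-1},s_{i+1}\}$ for $2\le i\le j-2$. For such an index $i$, Observation \ref{obs:cross} also shows that every outer neighbour $z'\ne z$ of $s_i$ satisfies
\[
P_{z'}\subseteq\{s_{i-1},s_i,s_{i+1}\}.
\]

Suppose first that $j=5$. Then $R(s_2,N^*(s_2))\subseteq P_z\cup N_T(s_1)$, a set with at most $7$ elements. Thus $\sigma(s_2,N^*(s_2))\le 10$, contrary to (R2).

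Suppose now that $j\ge 6$, and let $S=N^*(s_3)\setminus\{z\}$. Then $R(s_3,S)\subseteq\{s_1,\ldots,s_5\}$, so $\sigma(s_3,S)\le 8$, and (R1) gives $|S|=1$. According as the element of $S$ is $s_2$, $s_4$, or an outer vertex, $R(s_3,S)$ is contained in $\{s_1,s_2,s_3\}$, $\{s_3,s_4,s_5\}$, or $\{s_2,s_3,s_4\}$. In each case $\sigma(s_3,S)\le 5$, contrary to (R1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:rich}}
Assume that $\tau=13$ or $n\le 19$. It suffices to show that $\tau=12$ and $n=18$.

By Lemma \ref{lem:standard}, every triangulated cap of size at most $(n-2)/2$ is standard. Using Observation \ref{obs:centre}, choose a face $P$ of $T$ whose caps all have size at most $(n-2)/2$.

Suppose that $T$ has a large face, and choose one, $P'$, as far as possible from $P$ in the dual tree (possibly $P'=P$). At most one cap of $P'$ contains $P$. Every other cap of $P'$ is triangulated, by the choice of $P'$, and is contained in a cap of $P$. It is therefore standard. Lemma \ref{lem:large} gives $\tau=12$ and $n\ge 26$, contrary to our assumption.

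Hence all faces of $T$ are triangles, and the three caps of $P$ are standard. Their sizes are at most $5$ and add up to $n-3\ge 13$, so each size is at least $3$. All six loads are thus at least $2$. By Lemma \ref{lem:glue}, $\tau=12$ and all six loads are equal to $3$. The three caps then have size $5$, and $n=18$. \qed

\section{The upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $\kappa(x,y)>\kappa_n$ for every $y\in N(x)$. By Lemma \ref{lem:test}, for every such $y$ and every $S\subseteq N^*(y)$,
\begin{equation}\label{eq:score}
\sigma(y,S)>n(\kappa_n+\rho),\qquad\text{where }\rho=\frac{|S|}{d(y)}.
\end{equation}
If $S$ misses at most one vertex of $N^*(y)$, then $|S|\ge 1$ and $\rho\ge|S|/(|S|+2)$. So $\rho\ge\frac13$, with $\rho\ge\frac12$ if $|S|\ge 2$ and $\rho\ge\frac35$ if $|S|\ge 3$. If $S=N^*(y)$, then $\rho\ge\frac23$.

Scores are integers and the inequality \eqref{eq:score} is strict, so we obtain the following lower bounds on $\sigma(y,S)$.
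\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
n & n(\kappa_n+\rho) & \rho\ge\frac13 & \rho\ge\frac12 & \rho\ge\frac35 & \rho\ge\frac23\\ \hline
16 & 16\rho+\frac13 & 6 & 9 & 10 & 12\\
17 & 17\rho-\frac13 & 6 & 9 & 10 & 12\\
18 & 18\rho & 7 & 10 & 11 & 13\\
19 & 19\rho-\frac43 & 6 & 9 & 11 & 12\\
20 & 20\rho-\frac43 & 6 & 9 & 11 & 13\\
\ge 21 & 5+n(\rho-\frac13) & 6 & 9 & 11 & 13
\end{array}
\]
Thus $x$ is $12$-rich if $n\in\{16,17,19\}$, and $13$-rich otherwise. Both conclusions contradict Proposition \ref{prop:rich}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:four}]
Let $x$ have degree $n\ge 16$, and suppose that every edge at $x$ has curvature greater than $\frac8n-\frac12$. With the same notation, $\sigma(y,S)>8+n(\rho-\frac12)$.

Since $d(y)\ge 4$, a set $S$ as in (R1) has $|S|\ge 2$ and $\rho\ge\frac12$, so its score is at least $9$. If $|S|\ge 3$, then $\rho\ge\frac35$ and the score is at least $10$. If $S=N^*(y)$, then $\rho\ge\frac34$ and the score is at least $13$. So $x$ is $13$-rich, contradicting Proposition \ref{prop:rich}.

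Hence some edge at $x$ has curvature at most $\frac8n-\frac12\le 0$. In particular, $G$ is not positively curved.
\end{proof}

\section{The extremal graphs}\label{sec:examples}

The graphs in this section have diameter at most $2$ and maximum degree $n$. By Lemma \ref{lem:test}, a lower bound on their curvature follows from a lower bound on the values of all tests. The bounds that we need are at most $1/n$. Call a test $(u,v,S)$ \emph{trivial} if $S=\varnothing$ or if its reach is all of $N(u)$. Such a test has value greater than $1/d(u)\ge 1/n$, so it can be ignored.

\subsection{Cones over outerplanar graphs}
Each graph $G=G_n$ is obtained from an outerplanar graph $O$ with $n$ vertices and minimum degree $2$ by adding a vertex $x$ adjacent to all of $O$. It is then planar, with minimum degree $3$ and maximum degree $n$. In view of Theorem \ref{thm:main}(1), we only have to check that all non-trivial tests have value at least $\kappa_n$.

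Let $(u,v,S)$ be a non-trivial test with $u\ne x$. Then $v\ne x$ and $x\notin S$. Let $c$ be the number of common neighbours of $u$ and $v$ in $G$, and let $\ell$ be the number of those lying in $S$, so that $0\le\ell\le c-1$. We have $\sigma\ge c+2+\ell$ and $|S|\le d(v)-1-c+\ell$, and hence
\begin{equation}\label{eq:inner}
\Phi\ge\frac{c+2+\ell}{d(u)}+\frac{c+1-\ell}{d(v)}-1
\ge\frac{2c+3}{\max\{d(u),d(v)\}}-1.
\end{equation}
When $c=2$, the first inequality gives $\Phi\ge\frac13$ if $d(u)=3$, and $\Phi\ge\frac5{d(u)}-\frac13$ if $d(v)=3$. Thus
\begin{equation}\label{eq:three}
\Phi\ge\min\Bigl\{\frac13,\ \frac5{d(u)}-\frac13\Bigr\}
\qquad\text{if $c=2$ and one of $u,v$ has degree $3$.}
\end{equation}

The remaining tests have the form $(x,y,S)$. With $k=|S|$, they satisfy
\begin{equation}\label{eq:spoke}
R=N_O[y]\cup N_O(S)\quad\text{and}\quad\sigma=|R|+k+1\ge d(y)+k+1.
\end{equation}

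\subsection{The degrees $16$, $17$, $18$ and $20$}
We start with a \emph{core}, which is either a triangle or a quadrilateral with one diagonal. The dissection $O$ is obtained by attaching to each side of the core a cap of some type $(\alpha,\beta)$, with the loads prescribed below. The table also defines an integer $r$, chosen so that $\kappa_n=\frac{r+3}n-\frac23$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l|c}
$n$ & core & loads & core degrees in $O$ & $r$\\ \hline
$16$ & quadrilateral & all equal to $2$ & $7,6,7,6$ & $8$\\
$17$ & triangle & one equal to $2$, five equal to $3$ & $7,8,8$ & $8$\\
$18$ & triangle & all equal to $3$ & $8,8,8$ & $9$\\
$20$ & quadrilateral & $2$ at the ends of the diagonal, else $3$ & $7,8,7,8$ & $9$
\end{tabular}
\end{center}

By Observation \ref{obs:loads}, $O$ has $n$ vertices in each case. If $uv$ is a side of the core and the cap attached to it has load $\alpha$ at $u$, then the table shows that
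\begin{equation}\label{eq:core}
d_O(u)+4-\alpha\ge r
\quad\text{and}\quad
|N_O[u]\cup N_O[v]|=d_O(u)+d_O(v)-2\ge 11.
\end{equation}

\begin{proposition}
For $n\in\{16,17,18,20\}$, we have $\kappa(G_n)\ge\kappa_n$.
\end{proposition}

\begin{proof}
In $G_n$, the vertices of $O$ have degree at most $9$, and at most $8$ if $n=16$. We first consider non-trivial tests on an edge of $O$.

If this edge lies in two faces of $O$, then $c=3$. By \eqref{eq:inner}, $\Phi\ge 0$, and $\Phi\ge\frac18$ if $n=16$. Otherwise $c=2$, and either one end has degree $3$ in $G_n$, or the ends have degrees $4$ and $5$. Then $\Phi\ge\frac29$ by \eqref{eq:three} or \eqref{eq:inner}. In all cases $\Phi\ge\kappa_n$.

We now consider a test $(x,y,S)$ with $k=|S|\ge 1$. In the first three cases, $y$ is an inner vertex of the cap attached to a side $uv$ of the core, and we use the names $p,q,a$ of Section \ref{sec:prel}, exchanging $u$ and $v$ if necessary.

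\smallskip
\noindent\emph{Case 1: $y=p$, so $d(y)=3$.}
If $k=1$, then $|R|\ge 4$, so $\Phi\ge\frac6n-\frac13$. If $k=2$, then $|R|=d_O(u)+4-\alpha\ge r$ by \eqref{eq:core}, so $\Phi\ge\frac{r+3}n-\frac23=\kappa_n$.

\smallskip
\noindent\emph{Case 2: $y=q$, so $\alpha=3$ and $d(y)=4$.}
If $k=1$, then $\sigma\ge 6$ by \eqref{eq:spoke}, so $\Phi\ge\frac6n-\frac13$. If $k=2$, then $S$ contains $u$ or $a$, so $|R|\ge 6$ and $\Phi\ge\frac9n-\frac12$. If $k=3$, then $|R|=d_O(u)+2\ge r+1$, so $\Phi\ge\frac{r+5}n-\frac34$.

\smallskip
\noindent\emph{Case 3: $y=a$, so $d(y)=5$.}
We claim that $\sigma\ge 4k$. For $k\le 2$ this follows from \eqref{eq:spoke}. If $k=3$, then $S$ contains one of $u,v$, say $u$, and $|R|\ge d_O(u)+2\ge 8$. If $k=4$, then $|R|\ge 11$ by \eqref{eq:core}. This proves the claim, and since $n\le 20$ we get $\Phi\ge k(\frac4n-\frac15)\ge\frac4n-\frac15$.

\smallskip
\noindent\emph{Case 4: $y$ is in the core.}
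Let $b=d(y)$. Then $b\in\{7,8,9\}$, and $b=7$ occurs only for $n=16$. If $k\le b-2$, then \eqref{eq:spoke} gives $\Phi\ge\frac{2b-1}n-\frac{b-2}b$. This is $\frac{11}{112}>\kappa_{16}$ for $b=7$, and is at least $\frac{15}n-\frac34$ for $b\in\{8,9\}$. If $k=b-1$, then $|R|\ge 11$ by \eqref{eq:core}, so $\sigma\ge 18$ and $\Phi\ge\frac{18}n-\frac89$.

\smallskip
It remains to note that, for our four values of $n$, each of the numbers
\[
\frac6n-\frac13,\quad \frac9n-\frac12,\quad \frac{r+5}n-\frac34,\quad
\frac4n-\frac15,\quad \frac{15}n-\frac34,\quad \frac{18}n-\frac89
\]
is at least $\kappa_n$.
\end{proof}

\subsection{The other degrees}
Let $n=19$ or $n\ge 21$. A \emph{friendship graph} consists of triangles that share one vertex, the \emph{hub}, and are otherwise disjoint. It is outerplanar, and its order can be any odd number at least $3$. If $n$ is odd, let $O$ be the friendship graph of order $n$. If $n$ is even, let $O$ be the disjoint union of two friendship graphs whose orders add up to $n$ and differ by at most $2$.

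Then $G_n$ is a book or a union of two books, as in \cite{BLP}, where the case of odd $n$ is Proposition 4.1. We give a short verification that covers all the values we need.

\begin{proposition}
For $n=19$ and for $n\ge 21$, we have $\kappa(G_n)\ge\frac5n-\frac13$.
\end{proposition}

\begin{proof}
Every edge of $O$ has $c=2$ and an end of degree $3$ in $G_n$, so \eqref{eq:three} deals with the non-trivial tests on these edges.

Consider a test $(x,y,S)$ with $k=|S|\ge 1$. Let $m$ be the order of the component of $O$ containing $y$, so that $\frac n2-1\le m\le n$. If $y$ is not a hub, then $d(y)=3$. For $k=1$, \eqref{eq:spoke} gives $\Phi\ge\frac5n-\frac13$. For $k=2$, we have $\sigma=m+3$ and $\Phi\ge\frac2n-\frac16$. If $y$ is a hub, then $d(y)=m$ and $k\le m-1$, so
\[
\Phi=\frac{m+k+1}n-\frac km\ge\frac{2m}n-1+\frac1m\ge-\frac1n.
\]
Both $\frac2n-\frac16$ and $-\frac1n$ are at least $\frac5n-\frac13$, since $n\ge 18$.
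\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Minimum degree $4$}
For $n\ge 15$, let $G$ be the bipyramid obtained from a cycle of length $n$ by adding two non-adjacent vertices $x,x'$, each adjacent to the whole cycle. It is planar, with diameter $2$, minimum degree $4$ and maximum degree $n$.

Consider a non-trivial test $(u,v,S)$. If $u$ lies on the cycle, then $u$ and $v$ have two common neighbours. So $\sigma\ge 4=d(u)$, and $\Phi\ge 1/d(v)\ge\frac1n\ge\frac8n-\frac12$. Otherwise we may assume that $u=x$. Then $x'\notin S$, so $k=|S|\le 2$ and
\[
\Phi=\frac{4+2k}n-\frac k4\ge\frac8n-\frac12.
\]
Hence $\kappa(G)\ge\frac8n-\frac12$. For $n\ge 16$ this matches the upper bound of Section \ref{sec:upper}, and for $n=15$ it shows that $G$ is positively curved. This completes the proof of Theorem \ref{thm:four}.

\end{document}
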